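# Exact instantaneous recoverability of the finest Fourier mode in the Lorenz–96 system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Instantaneous recoverability is the fraction of the variance of a fine-scale mode that is explained by the simultaneous coarse state. For the 40-variable Lorenz–96 system, Xu and Chen estimated it by regression and obtained at most $0.8485$, attained by the highest Fourier mode at forcing $F=8$. We give a criterion under which this entry of their map is exactly $1$. Consider any ergodic invariant measure whose support satisfies no polynomial equation. We prove that if the highest mode is not determined by the lower ones, then the Lyapunov exponents and the information dimension obey a strengthened Kaplan–Yorke inequality. In particular, recovery is exact whenever the positive exponents and the moduli of the two lowest exponents sum to less than $40$. Published exponents at $F=8$ satisfy this condition with a wide margin. The result concerns the Fourier truncation itself, with no generic perturbation of the observation or the dynamics.

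## I. Introduction

A closure for a chaotic system must express unresolved scales through resolved ones. How well this can be done at a single instant is a property of the invariant measure. Xu and Chen [1] measure it by the recoverability $R(k\mid k_{\rm cut})$, the fraction of the variance of mode $k$ explained by modes $0,\dots,k_{\rm cut}$. In the Lorenz–96 system with $N=40$, their largest neural-network score is $\widehat R(20\mid19)=0.8485$, at $F=8$. It falls to $0.2964$ at $F=64$. They note that such scores are lower bounds, and on the strength of saturation and residual tests they interpret them as the intrinsic values. On that reading, at least 15% of the variance of every target mode is irreducible.

Existing theory does not decide whether this is so. Determining modes [2] recover fine scales from a history of coarse observations. Embedding theorems [3,4] use a single snapshot, but apply to generic observations. The closest result is that of Barański, Gutman and Śpiewak [5]: if a measure has Hausdorff dimension less than $m$, then almost every linear map into $\mathbb R^m$ is injective on a set of full measure. It says nothing about one prescribed map, and Fourier truncation is a very special map, adapted to the symmetry of the equations.

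We replace genericity by dynamics. The flow turns one observation into a family of observations, an idea used by Ledrappier and Lindenstrauss [6] to study the dimension of projected invariant measures. If two states share their coarse variables, their trajectories give two different curves through one coarse point. Curves in many independent directions force a measure to be spread out, as in the theory of Alberti representations [7,8]. We quantify this with the local entropy averages of Hochman and Shmerkin [9], and compare it with volume contraction as in the inequalities of Ruelle [10] and Ledrappier [11]. The required independence of directions is an algebraic condition, similar in spirit to the bracket conditions for stochastic Lorenz–96 in [12].

The paper makes three contributions.

- We prove an inequality that the Lyapunov spectrum must satisfy whenever $R(20\mid19)<1$.
- We prove the transversality property of the Lorenz–96 equations on which it rests, for every forcing.
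- We derive spectral criteria for $R(20\mid19)=1$. With the published exponents at $F=8$, the best reported value $0.8485$ is replaced by the maximum possible value.

The theorems are proved in full. Applying them to the measure seen in simulations requires two inputs that we do not prove: ergodicity together with the nondegeneracy assumption of Section III, and rough numerical bounds on the exponents, taken from the literature. We report no new computations.

## II. Lorenz–96 at the highest cutoff

### A. Dynamics

Throughout, $N=40$ and site indices are taken modulo $N$. The system is

$$
\dot x=f(x)=B(x,x)-x+F\mathbf 1,\qquad B(x,v)_j=(x_{j+1}-x_{j-2})\,v_{j-1}, \tag{1}
$$

where $\mathbf 1=(1,\dots,1)$. Since $x\cdot B(x,x)=0$, the flow $\varphi_t$ exists for all real $t$, and every invariant probability measure has compact support. The trace of $Df$ is $-40$.

### B. Fourier representation and observation operator

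Let $\mathbf e_j=(-1)^j$. The target $U_{20}$ of [1] is the Nyquist coefficient, a constant multiple of $\mathbf e\cdot x$. The observation $Y_{19}$ consists of modes $0,\dots,19$. It is equivalent to the orthogonal projection $\pi x$ onto $\mathbf e^\perp$.

Two states therefore have the same observation exactly when they differ by a multiple of $\mathbf e$. Since $B(\mathbf e,\mathbf e)=2\cdot\mathbf 1$, their velocities differ by

$$
f(x+s\mathbf e)-f(x)=s\,Df(x)\mathbf e+2s^2\mathbf 1. \tag{2}
$$

## III. Population quantities

### A. Recoverability

Let $\mu$ be an ergodic invariant probability measure, and let $X$ have law $\mu$. Following [1],

$$
R(20\mid19)=\frac{\operatorname{Var}\,\mathbb E[U_{20}\mid Y_{19}]}{\operatorname{Var}U_{20}} .
$$

Thus $R(20\mid19)=1$ exactly when $U_{20}$ is almost surely a measurable function of $Y_{19}$.

We assume that the state obeys no exact algebraic constraint.

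**Assumption (ND).** No nonzero polynomial vanishes on the support of $\mu$.

This excludes, for example, measures confined to spatially periodic states, and it ensures $\operatorname{Var}U_{20}>0$.

It also implies that the zero set of every nonzero polynomial is $\mu$-null. Otherwise a typical trajectory would spend a positive fraction of its time in that set. By analyticity it would lie in the set entirely, and a typical trajectory is dense in the support. We use this fact for only one polynomial, that of Proposition 3.

### B. Lyapunov exponents and dimension

Let $\lambda_1\ge\dots\ge\lambda_{40}$ be the Lyapunov exponents of $\mu$. Their sum is $-40$. Write $r_+=\max(r,0)$ and $h_+=\sum_i(\lambda_i)_+$.

For a vector $v$, let $\langle v\rangle_n=\lfloor2^nv\rfloor$, taken componentwise. With $H$ denoting Shannon entropy in bits, the upper information dimension and the Kaplan–Yorke dimension are

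$$
d_1=\limsup_{n\to\infty}\frac{H(\langle X\rangle_n)}{n},\qquad
d_{\rm KY}=J+\frac{\lambda_1+\dots+\lambda_J}{|\lambda_{J+1}|}.
$$

Here $J$ is the largest integer with $\lambda_1+\dots+\lambda_J\ge0$. The Kaplan–Yorke conjecture [13] predicts $d_1=d_{\rm KY}$ for typical attractors. We invoke it only in Corollary 2(b).

## IV. Results

### A. A spectral constraint from incomplete recovery

**Theorem 1.** Let $F\in\mathbb R$, and let $\mu$ be an ergodic invariant measure of (1) satisfying (ND). If $R(20\mid19)<1$, then for every $\kappa\ge0$,

$$
\kappa\,d_1+\sum_{j=1}^{19}\bigl(-\lambda_{40-2j}-\kappa\bigr)_+\;\le\;\sum_{i=1}^{40}(\lambda_i+\kappa)_+ . \tag{3}
$$

Without the sum on the left, (3) is the classical bound $d_1\le d_{\rm KY}$. The extra term is the cost of an ambiguous Nyquist mode. Any ambiguity forces the measure to carry fine-scale information in about every second contracting direction, and the expanding directions must supply that information.

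### B. Criteria for exact recovery

**Corollary 2.** Let $\mu$ be ergodic and satisfy (ND). Then $R(20\mid19)=1$ in each of the following cases.

(a) $h_+<\sum_{j=1}^{19}(-\lambda_{40-2j})_+$. This holds in particular if

$$
h_++|\lambda_{39}|+|\lambda_{40}|<40. \tag{4}
$$

(b) $d_1=d_{\rm KY}$ and $\lambda_{38}<\lambda_{J+1}$. The latter holds in particular if $\lambda_{38}<\lambda_{37}$ and

$$
|\lambda_{38}|+|\lambda_{39}|+|\lambda_{40}|<40. \tag{5}
$$

*Proof.* The first condition in (a) contradicts (3) at $\kappa=0$. The numbers $(-\lambda_i)_+$ are nondecreasing in $i$ and sum to $40+h_+$. Hence

$$
2\sum_{j=1}^{19}(-\lambda_{40-2j})_+\ge\sum_{i=1}^{38}(-\lambda_i)_+\ge 40+h_+-|\lambda_{39}|-|\lambda_{40}|,
$$

and (4) makes the right side larger than $2h_+$.

For (b), take $\kappa=-\lambda_{J+1}$. The right side of (3) is then $\kappa d_{\rm KY}$, while the term $j=1$ on the left is positive. This is a contradiction. Finally, (5) gives $\lambda_1+\dots+\lambda_{37}<0$, so $J\le36$ and $\lambda_{J+1}\ge\lambda_{37}$. ∎

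### C. Comparison with the estimated map

At $F=8$, Lorenz and Emanuel [14] found 13 positive exponents, with $\lambda_1\approx1.7$ and $d_{\rm KY}\approx27.1$. Published plots of the full spectrum end near $\lambda_{40}\approx-5$; see, for example, [15]. Even the crude bound $h_+\le13\lambda_1$ puts the left side of (4) at no more than about $32$.

Little accuracy is needed. Condition (4) holds as soon as at most 14 exponents are positive, $\lambda_1\le2$, and $\lambda_{40}>-6$. For any ergodic measure satisfying (ND) and these three bounds,

$$
\boxed{R(20\mid19)=1 .}
$$

For such a measure the retained variables have an exact memoryless closure. Along almost every trajectory, $\dot Y_{19}$ equals a fixed measurable function of $Y_{19}$ at almost every time. The 15% residual in [1] is then entirely estimation error. This is compatible with the tests reported there, which probe finitely many network widths and smooth features. Our theorem gives no smoothness for the exact regressor.

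At stronger forcing, (4) eventually fails and part (b) becomes the relevant criterion. The extreme exponents grow roughly like $F^{2/3}$ [16]. Extrapolation from $F=8$ suggests that (5) holds at $F=16$ and $F=32$, and is doubtful at $F=64$. We have not verified these cases, and they also depend on the Kaplan–Yorke conjecture.

## V. Proof of Theorem 1

### A. Transversality of the hidden direction

For a state $x$, define

$$
a(t)=D\varphi_t(x)^{-1}\mathbf e,\qquad b(t)=D\varphi_t(x)^{-1}\mathbf 1 .
$$

Then $\dot a(t)=-D\varphi_t(x)^{-1}Df(\varphi_tx)\,\mathbf e$. The three vectors $a,\dot a,b$ are, up to sign, the hidden direction and the two directions in (2), transported back to time zero.

**Proposition 3.** For each $F$ there is a nonzero real polynomial $p_F$ with the following property. Suppose $p_F(x)\ne0$, and let $S\subset\mathbb R^N$ be any subspace of codimension at least three. Then $a(t),\dot a(t),b(t)$ are linearly independent modulo $S$ for all $t$ outside a set with no finite accumulation point.

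The proof is in Appendices A and B. For a subspace $S$, write $v^S$ for the orthogonal projection of $v$ onto $S^\perp$. For a plane $P$, put

$$
\angle(P,S)=\min\{|v^S|:v\in P,\ |v|=1\}.
$$

The distance between two planes is the operator norm of the difference of their orthogonal projections.

### B. Planes generated by ambiguous states

Assume from now on that $R(20\mid19)<1$. Let $\mu_y$ be the conditional law of $X$ given $\pi X=y$. The set

$$
E=\{x:\mu_{\pi x}(\{x\})<1\}
$$

then has positive measure.

For each rational $t$ we define a random partner $\widetilde X_t$. If $\varphi_tX\in E$, draw $\widetilde X_t$ from $\mu_{\pi\varphi_tX}$, conditioned to differ from $\varphi_tX$. Otherwise set $\widetilde X_t=\varphi_tX$. A $\mu$-null set is $\mu_y$-null for almost every $y$, so the law of $\widetilde X_t$ is absolutely continuous with respect to $\mu$.

Enumerate all pairs $(t,\varphi_tX)$ and $(t,\widetilde X_t)$, for rational $t$, as $(t_i,V_i)$, $i\ge1$. Each $V_i$ has law absolutely continuous with respect to $\mu$, and $\pi V_i=\pi\varphi_{t_i}X$. Set

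$$
P_i=D\varphi_{t_i}(X)^{-1}\operatorname{span}\{\mathbf e,f(V_i)\}.
$$

Let $\Omega_M$ be the following event: for every subspace $S$ of codimension at least three, there is $i\le M$ with $\dim P_i=2$ and $\angle(P_i,S)\ge1/M$.

**Lemma 4.** $\mathbb P(\Omega_M)\to1$ as $M\to\infty$.

*Proof.* The map $t\mapsto1_E\circ\varphi_t$ is continuous in $L^1(\mu)$. Hence there are distinct rationals $\tau_n\to0$ such that $1_E\circ\varphi_{\tau_n}\to1_E$ almost everywhere.

The set $\bigcup_{t\in\mathbb Q}\varphi_{-t}E$ is invariant under rational times. By the same continuity, it is invariant under all times up to null sets, so it has full measure. Thus almost surely $\varphi_tX\in E$ for some rational $t$, and then $\varphi_{t+\tau_n}X\in E$ for all large $n$. Also $p_F(X)\ne0$ almost surely.

Fix such an outcome and a subspace $S$ of codimension at least three. By Proposition 3, there is a rational $t$ with $\varphi_tX\in E$ at which $a,\dot a,b$ are independent modulo $S$. Write $\widetilde X_t=\varphi_tX+s\mathbf e$, with $s\ne0$. By (2),

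$$
D\varphi_t(X)^{-1}\bigl[f(\widetilde X_t)-f(\varphi_tX)\bigr]=-s\,\dot a(t)+2s^2b(t).
$$

This vector is independent of $a(t)$ modulo $S$. So at least one of the two transported velocities is independent of $a(t)$ modulo $S$. The corresponding $P_i$ is a plane with $\angle(P_i,S)>0$.

The angle is continuous in $S$, and the Grassmannians are compact. Finitely many $P_i$ therefore serve for all $S$, with a common positive lower bound on the angle. The events $\Omega_M$ increase with $M$, so the lemma follows. ∎

### C. Entropy along one plane

We use the chain rule, the fact that conditioning reduces entropy, and the following rule. If one variable determines another up to $q$ possibilities, their conditional entropy is at most $\log_2q$. This applies to $\langle v\rangle_n$ and $\langle w\rangle_n$ whenever $w$ is a Lipschitz function of $v$, with $q$ depending only on the Lipschitz constant and the dimensions.

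Constants $C$ depend only on $N$, and constants $C_M$ only on $N$ and $M$. We write

$$
\operatorname{Av}_n c_n=\liminf_{m\to\infty}\frac1m\sum_{n=0}^{m-1}c_n .
$$

This average is superadditive. For bounded sequences it is unchanged by a shift of the index.

**Lemma 5.** Fix $i$ and an integer $\ell\ge0$. Let $A$ be an event of positive probability on which $P_i$ is a plane within distance $2^{-\ell}$ of a fixed plane $P$. Then, under the probability conditioned on $A$,

$$
\operatorname{Av}_n H\bigl(\langle X\rangle_{n+\ell}\,\big|\,\langle X\rangle_n,\langle X^{P}\rangle_{n+\ell}\bigr)\ge\ell-C. \tag{6}
$$

*Proof.* We may assume $\ell\ge1$. Write $(t,V)=(t_i,V_i)$.

Let $u$ be uniform on $[0,1]$ and independent of everything else, and put $\Lambda=\varphi_{-u}V$. The map $(v,u)\mapsto(\varphi_{-u}v,u)$ preserves $\mu\otimes\mathrm{Leb}$. Hence the law of $(\Lambda,u)$ is absolutely continuous with respect to $\mu\otimes\mathrm{Leb}$. This remains true after conditioning on any event of positive probability.

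Define $s$ by $\varphi_tX=V+s\mathbf e$. Then

$$
X=\Psi_\Lambda(u,s),\qquad \Psi_\Lambda(u',s')=\varphi_{-t}(\varphi_{u'}\Lambda+s'\mathbf e).
$$

The range of $D\Psi_\Lambda(u,s)$ is $P_i$, so this derivative is injective on $A$. Let $\Gamma$ be the largest dyadic square of side at most one that contains $(u,s)$ and on which

$$
|(D\Psi_\Lambda(p)-D\Psi_\Lambda(p'))w|\le2^{-\ell}|D\Psi_\Lambda(p')w|
\quad\text{for all }p,p'\in\Gamma,\ w\in\mathbb R^2 .
$$

The variable $\Gamma$ takes countably many values. Therefore $u$ has a density given $(\Lambda,\Gamma)$, almost surely.

Integrating the last inequality along segments shows that $\Psi_\Lambda$ is bi-Lipschitz on $\Gamma$. It also shows that every chord $v$ of $\Psi_\Lambda(\Gamma)$ satisfies $|v^P|\le2^{2-\ell}|v|$. Thus $(\Lambda,\Gamma,\langle X\rangle_n)$ determines $\langle X^P\rangle_{n+\ell}$ up to $C$ possibilities. Conditioning further on $(\Lambda,\Gamma)$, we find that the entropy in (6) is at least

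$$
\eta_{n+\ell}-\eta_n-C,\qquad \eta_n=H(\langle X\rangle_n\mid\Lambda,\Gamma).
$$

The sum over $n<m$ telescopes and is at least $\ell\eta_m-Cm-O(1)$.

Given $(\Lambda,\Gamma)$, the variable $u$ is a Lipschitz function of $X$ and has a density. By Lebesgue differentiation, its dyadic entropy at level $m$ is at least $m-o(m)$. Fatou's lemma now gives $\liminf\eta_m/m\ge1$, which proves (6). ∎

### D. Entropy transverse to an arbitrary subspace

Fix integers $M$ and $\ell_*$. Call an event $A\subset\Omega_M$ of positive probability *regular* if, for each $i\le M$, the following holds on $A$. The dimension of $P_i$ is constant, and if it equals two, $P_i$ stays within $\min(2^{-\ell_*},1/(4M))$ of a fixed plane. Up to a null set, $\Omega_M$ is a finite union of disjoint regular events.

**Lemma 6.** Condition on a regular event. For every fixed subspace $S$ of codimension $k\ge1$ and every integer $0\le\ell\le\ell_*$,

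$$
\operatorname{Av}_nH\bigl(\langle X^S\rangle_{n+\ell}\mid\langle X\rangle_n\bigr)\ge\Bigl\lfloor\frac{k-1}{2}\Bigr\rfloor\ell-C_M. \tag{7}
$$

*Proof.* For $k\le2$ there is nothing to prove. For $k\ge3$, the definition of $\Omega_M$ shows that one of the fixed planes $P$ satisfies $\angle(P,S)\ge1/(2M)$. The subspace $S'=S+P$ has codimension $k-2$.

The vector $X^{S'}$ is a $1$-Lipschitz function of $X^S$, and also of $X^P$. The angle bound makes $X$ a $C_M$-Lipschitz function of $(X^S,X^P)$. Write $H_n$ for entropy conditional on $\langle X\rangle_n$, and take all other brackets at level $n+\ell$. These three facts give, in turn,

$$
\begin{aligned}
H_n(\langle X^S\rangle)
&\ge H_n(\langle X^{S'}\rangle)+H_n(\langle X^S\rangle\mid\langle X^{S'}\rangle)-C\\
&\ge H_n(\langle X^{S'}\rangle)+H_n(\langle X^S\rangle\mid\langle X^{P}\rangle)-C\\
&\ge H_n(\langle X^{S'}\rangle)+H_n(\langle X\rangle\mid\langle X^{P}\rangle)-C_M .
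\end{aligned}
$$

Apply Lemma 5 to the last entropy, and use induction on $k$ for the first. ∎

### E. Comparison with volume contraction

Fix $\kappa\ge0$, $M$, and a time $T>0$. Put $K=\lfloor\kappa T/\ln2\rfloor$. Let $m_1(x)\ge\dots\ge m_N(x)$ be the integer parts of the base-two logarithms of the singular values of $D\varphi_{-T}(x)$. By the multiplicative ergodic theorem,

$$
\frac{\ln2}{T}\,m_i(X)\longrightarrow-\lambda_{41-i}\qquad(T\to\infty) \tag{8}
$$

almost surely. The convergence is bounded because $\mu$ has compact support. Choose $\ell_*\ge\max_i\sup_{x\in\operatorname{supp}\mu}|m_i(x)|$.

Take a finite partition $\mathcal A$ of the probability space whose atoms are either regular or disjoint from $\Omega_M$. Refine it so that, on each atom, $X$ stays in a very small ball centered at a point $x_A$ of the support. With $L=D\varphi_{-T}(x_A)$, we require on this ball that

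$$
\tfrac12|L(x-x')|\le|\varphi_{-T}x-\varphi_{-T}x'|\le2|L(x-x')|, \tag{9}
$$

and that $|m_i(x)-m_i(x_A)|\le1$. Below, $m_i$ means $m_i(x_A)$.

On each atom, let $z_1,\dots,z_N$ be the coordinates of $X$ in an ordered basis of right singular vectors of $L$. For integers $r_1,\dots,r_N$, write

$$
Q_n(r)=\bigl(\langle z_1\rangle_{n+r_1},\dots,\langle z_N\rangle_{n+r_N}\bigr).
$$

*Upper bound.* The variables $X$ and $\varphi_{-T}X$ have the same law. Their level-$n$ entropies conditional on $\mathcal A$ therefore differ by

$$
I(\mathcal A;\langle X\rangle_n)-I(\mathcal A;\langle\varphi_{-T}X\rangle_n),
$$

where $I$ is mutual information. Both terms converge to $I(\mathcal A;X)$, because $X$ and $\varphi_{-T}X$ determine each other. By (9), on each atom $\langle\varphi_{-T}X\rangle_n$ determines $Q_n(m)$ up to $C$ possibilities. Hence, as $n\to\infty$,

$$
H(Q_n(m)\mid\mathcal A)\le H(\langle X\rangle_n\mid\mathcal A)+C+o(1). \tag{10}
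$$

*Lower bound.* Work on one atom. Put $m_i'=\max(m_i,K)$ and $m'_{N+1}=K$. Refining one coordinate by one level costs at most one bit, so

$$
H(Q_n(m))\ge H(Q_n(m'))-\sum_i(K-m_i)_+ .
$$

Let $Q^{(k)}=Q_n\bigl((\min(m_i',m_k'))_i\bigr)$ for $1\le k\le N+1$. These form a nested sequence running from $Q^{(1)}=Q_n(m')$ to $Q^{(N+1)}=Q_n(K,\dots,K)$.

Let $S_k$ be the span of the last $N-k$ singular vectors. The variable $Q^{(k)}$ records $z_1,\dots,z_k$ at level $n+m_k'$. The variable $Q^{(k+1)}$ is determined by all the coordinates at level $n+m'_{k+1}$. The chain rule therefore gives

$$
\begin{aligned}
H(Q_n(m))\ge{}&H(\langle X\rangle_{n+K})-\sum_i(K-m_i)_+-C\\
&+\sum_{k=1}^NH\bigl(\langle X^{S_k}\rangle_{n+m_k'}\mid\langle X\rangle_{n+m_{k+1}'}\bigr).
\end{aligned} \tag{11}
$$

The last sum is nonnegative on every atom. On a regular atom, Lemma 6 bounds its average from below by

$$
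\sum_{k=1}^N\Bigl\lfloor\frac{k-1}2\Bigr\rfloor(m_k'-m_{k+1}')-C_M=\sum_{j=1}^{19}(m_{2j+1}-K)_+-C_M .
$$

*Conclusion.* Average (11) over the atoms and compare with (10). Then average over $0\le n<n_0$. By telescoping, the average of $H(\langle X\rangle_{n+K}\mid\mathcal A)-H(\langle X\rangle_n\mid\mathcal A)$ is

$$
K\,\frac{H(\langle X\rangle_{n_0})}{n_0}+o(1).
$$

Letting $n_0\to\infty$ along a sequence that realizes $d_1$, we obtain

$$
Kd_1+\mathbb E\Bigl[1_{\Omega_M}\sum_{j=1}^{19}(m_{2j+1}(X)-K)_+\Bigr]\le\mathbb E\sum_{i=1}^N(K-m_i(X))_++C_M .
$$

Neither $C_M$ nor $\Omega_M$ depends on $T$. Multiply by $(\ln2)/T$ and let $T\to\infty$, using (8). Then let $M\to\infty$, using Lemma 4. The result is (3). ∎

## VI. Conclusion

For ergodic measures satisfying (ND), incomplete recovery of the Nyquist mode imposes a quantitative constraint on the Lyapunov spectrum. The published spectrum at $F=8$ violates that constraint. Subject to these inputs, the largest entry of the recoverability map of [1] is $1$, and the plateau at $0.8485$ is a limit of the estimator.

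We have not determined the other entries. For almost every linear observation, the theorem of [5] gives exact recovery once the number of observed coordinates exceeds the dimension of the measure. With $d_{\rm KY}\approx27.1$, this would mean $k_{\rm cut}\ge14$. Whether the Fourier truncation attains that threshold remains open. It also remains to understand how recoverability behaves at finite observational precision, which is the setting most relevant to practical closures.

## Appendix A: Proof of Proposition 3

### 1. Reduction to the unforced, undamped equation

Consider the family $\dot x=B(x,x)-\gamma x+F\mathbf 1$ over $\mathbb C$. For a covector $\xi$, set $\alpha_\xi(t)=\xi a(t)$ and $\beta_\xi(t)=\xi b(t)$. Call $(x,\gamma,F)$ *degenerate* if there are independent covectors $\xi^1,\xi^2,\xi^3$ such that

$$
\det\bigl[\alpha_{\xi^i}(t),\ \dot\alpha_{\xi^i}(t),\ \beta_{\xi^i}(t)\bigr]_{i=1,2,3}=0 \tag{A1}
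$$

for all $t$ near zero.

Each Taylor coefficient of this determinant is polynomial in $(x,\gamma,F)$ and linear in the Plücker coordinates of the span of the $\xi^i$. Projection along a projective variety sends algebraic sets to algebraic sets [17, Lecture 3]. The degenerate triples therefore form an algebraic set.

It suffices to show that, for each $F$, some $(x,1,F)$ is nondegenerate. In that case a nonzero polynomial vanishes at all degenerate $x$, and we take $p_F$ to be a nonzero real or imaginary part of it. If $x$ is real and $p_F(x)\ne0$, choose three independent covectors annihilating $S$. Their determinant (A1) is analytic on $\mathbb R$ and not identically zero, which gives the proposition.

Rescaling time shows that $(x,\gamma,F)$ is degenerate if and only if $(x/\rho,\gamma/\rho,F/\rho^2)$ is. If every $(x,1,F)$ were degenerate, then letting $\rho\to\infty$ would show that every $(x,0,0)$ is degenerate. So we need only one nondegenerate initial condition for $\dot x=B(x,x)$.

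### 2. Expansion near the uniform state

Let $\omega=e^{2\pi i/40}$ and $(v_k)_j=\omega^{kj}$, so that $v_0=\mathbf 1$ and $v_{20}=\mathbf e$. Put $Gv=B(v,\mathbf 1)$, and note that $B(\mathbf 1,v)=0$. Then

$$
Gv_k=g_kv_k,\qquad g_k=\omega^k-\omega^{-2k},
$$

and $B(v_p,v_q)+B(v_q,v_p)=c_{pq}v_{p+q}$, where

$$
c_{pq}=\omega^{p-q}+\omega^{q-p}-\omega^{-2p-q}-\omega^{-p-2q}.
$$

We have $c_{pq}\ne0$ unless $p\equiv q\equiv0\pmod{40}$. Indeed, two sums of two unit complex numbers agree only if both vanish or their summands coincide. If $\omega^{-2p-q}+\omega^{-p-2q}=0$, then $\omega^{p-q}=-1$, and the first sum is $-2$. If the summands coincide, then $3p\equiv3q\equiv0$.

Start from $x(0)=\mathbf 1+\varepsilon\sum_py_pv_p$, with all $y_p\ne0$. Write $x(t)=\mathbf 1+\varepsilon y(t)$, $\xi(t)=\xi D\varphi_t(x(0))^{-1}$, and $\xi_l=\xi v_l$. Uniformly for complex $|t|\le1$,

$$
y(t)=\sum_py_pe^{g_pt}v_p+O(\varepsilon),\qquad \xi(t)v_l=\xi_le^{-g_lt}+O(\varepsilon|\xi|).
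$$

Since $g_{20}=-2$ and $g_p-g_{p+20}=2\omega^p$, the function $\alpha_\xi=\xi(t)\mathbf e$ satisfies

$$
\dot\alpha_\xi=2\alpha_\xi-\varepsilon\sum_pc_{p,20}\,y_p\,\xi_{p+20}\,e^{2\omega^pt}+O(\varepsilon^2|\xi|).
$$

Introduce coordinates $\zeta_0=\xi_{20}$ and $\zeta_p=\varepsilon\xi_{p+20}$ for $p\ne0$. Integration gives

$$
\alpha_\xi=\zeta_0e^{2t}+\sum_{p\ne0}\zeta_p\,\frac{c_{p,20}\,y_p}{2-2\omega^p}\bigl(e^{2\omega^pt}-e^{2t}\bigr)+O(\varepsilon|\zeta|). \tag{A2}
$$

The leading term is an injective linear function of $\zeta$.

For $\beta_\xi=\xi(t)\mathbf 1$ we have exactly $\dot\beta_\xi=-\varepsilon\,\xi(t)Gy(t)$. The quantity $\chi=\xi(t)\dot x(t)$ is constant, since $\dot x$ solves the tangent equation. As $\dot x=\varepsilon Gy+\varepsilon^2B(y,y)$, it follows that

$$
\dot\beta_\xi=-\chi+\varepsilon^2\xi(t)B(y,y).
$$

Put $\theta=(\xi_0,\chi,\varepsilon^2\xi_0,\dots,\varepsilon^2\xi_{39})$, which is nonzero when $\xi\neq0$. Then

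$$
\beta_\xi=\xi_0-\chi t+\sum_l\varepsilon^2\xi_l\,\psi_l(t)+O(\varepsilon|\theta|), \tag{A3}
$$

where

$$
\psi_l(t)=\frac12\sum_{p+q\equiv l}c_{pq}\,y_py_q\int_0^te^{\nu_{pq}\tau}\,d\tau,\qquad \nu_{pq}=g_p+g_q-g_{p+q}.
$$

### 3. Passage to the limit

Let $\mathcal O=\mathbb Z[\omega]$. Let $\mathcal R$ be the ring of finite complex linear combinations of the functions $e^{\nu t}$ with $\nu\in2\mathcal O$. Appendix B proves the following.

**Lemma 7.** One can choose all $y_p\ne0$ so that $1,t,\psi_0,\dots,\psi_{39}$ are linearly independent over $\mathcal R$.

Make this choice, and suppose that $x(0)$ is degenerate along a sequence $\varepsilon\to0$. For each such $\varepsilon$, choose the basis $\xi^1,\xi^2,\xi^3$ in (A1) so that the corresponding vectors $\zeta^i$ are orthonormal. Divide the last column of (A1) by $\max_i|\theta^i|$.

By (A2) and (A3), along a subsequence the first column converges to functions $\alpha_1,\alpha_2,\alpha_3\in\mathcal R$ that are independent over $\mathbb C$. The last column converges to functions $\beta_1,\beta_2,\beta_3$. These are complex combinations of $1,t,\psi_l$, with coefficients not all zero. The convergence is uniform on a disk, so derivatives converge too. Hence

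$$
\beta_1w_1+\beta_2w_2+\beta_3w_3=0,\qquad w_1=\alpha_2\dot\alpha_3-\alpha_3\dot\alpha_2,
$$

with $w_2,w_3$ defined cyclically.

The $w_i$ belong to $\mathcal R$ and are independent over $\mathbb C$. Indeed, any nontrivial combination of them is the Wronskian of two independent elements of $\operatorname{span}\{\alpha_i\}$, and so is nonzero. The displayed identity is therefore a nontrivial relation over $\mathcal R$ among $1,t,\psi_l$. This contradicts Lemma 7. ∎

## Appendix B: Proof of Lemma 7

### 1. Frequencies modulo two

Modulo $2$, the minimal polynomial of $\omega$ is $1+z^4+z^8+z^{12}+z^{16}$, which divides $z^{20}+1$. Consequently, a signed sum of powers of $\omega$ lies in $2\mathcal O$ exactly when the following holds: the exponents occurring an odd number of times modulo $20$ form a union of residue classes modulo $4$.

Each such class has five elements, all of the same parity. So if a sum in $2\mathcal O$ has at most four exponents of a given parity, they must cancel in pairs modulo $20$.

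With $l=p+q$, we have

$$
\nu_{pq}\equiv\sum_{r\in(p,q,l)}(\omega^r+\omega^{-2r})\pmod{2\mathcal O}.
$$

Call $(p,q)$ *isolated* in either of two cases:

- $p$ and $q$ are odd and distinct modulo $20$;
- $p$ is odd, $q$ is even, and $q\not\equiv0\pmod{10}$.

**Claim.** If $(p,q)$ is isolated, then $\nu_{pq}\notin2\mathcal O$. Moreover, $\nu_{p'q'}\equiv\nu_{pq}\pmod{2\mathcal O}$ if and only if $\{p',q'\}\equiv\{p,q\}\pmod{20}$.

*Proof.* All index congruences here are modulo $20$. The triple $(p,q,l)$ has two distinct odd members $r_1,r_2$ and one even member $r_3$. The only odd exponents in $\nu_{pq}$ are $r_1$ and $r_2$. They do not cancel, so $\nu_{pq}\notin2\mathcal O$.

Suppose $\nu_{p'q'}\equiv\nu_{pq}\pmod{2\mathcal O}$. The difference has at most four odd exponents, so $(p',q',p'+q')$ also has odd members $r_1,r_2$. Let $r_3'$ be its even member. After cancellation, the remaining exponents are $r_3,-2r_3,r_3',-2r_3'$. They must cancel in pairs. Since $3$ is invertible modulo $20$, each possible pairing gives $r_3'\equiv r_3$.

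It remains to identify which member of the triple is the sum of the other two. If both $r_3$ and $r_1$ could play this role, then $2r_2\equiv0$, which is impossible for odd $r_2$. The same holds with $r_1,r_2$ exchanged. If both $r_1$ and $r_2$ could, then $2r_3\equiv0$, which the second case of the definition excludes. Thus $\{p',q'\}\equiv\{p,q\}$.

The converse follows from $g_{k+20}-g_k=-2\omega^k$. ∎

### 2. Linear independence

Suppose that

$$
\rho+\rho't+\sum_l\rho_l\psi_l=0
$$

with coefficients in $\mathcal R$. The functions $t^je^{\nu t}$ are independent over $\mathbb C$, so this identity splits according to the class of $\nu$ in $\mathcal O/2\mathcal O$.

By the Claim, the class of an isolated pair with $p+q\equiv l\pmod{40}$ gives

$$
\rho_l\bigl(A_1y_py_q+A_2y_{p+20}y_{q+20}\bigr)+\rho_{l+20}\bigl(A_3y_{p+20}y_q+A_4y_py_{q+20}\bigr)=0. \tag{B1}
$$

Each $A_i$ has the form $(c/\nu)e^{\nu t}$, with $c\ne0$ and $\nu\ne0$ independent of $y$.

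For every $l$ there are two isolated pairs $(p,q)$ and $(p',q')$ with sum $l$ whose four members are distinct modulo $20$. For odd $l$, take $(l-2,2)$ and $(l-4,4)$. For even $l$, at most two of the ten odd residues satisfy $2p\equiv l\pmod{20}$. The others are paired off by $p\leftrightarrow l-p$, and we take two of these pairs.

The two resulting equations (B1) form a linear system for $(\rho_l,\rho_{l+20})$. Its determinant at $t=0$ is a polynomial in $y$. In it, the monomial $y_py_qy_{p'+20}y_{q'}$ arises exactly once, with nonzero coefficient.

We may therefore choose $y$, with all $y_p\ne0$, so that these determinants are nonzero for $l=0,\dots,19$. By analyticity, every $\rho_l$ then vanishes. What remains is $\rho+\rho't=0$, which forces $\rho=\rho'=0$. ∎
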